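\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{thmZ}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Zador's theorem for rational maps]{Zador's theorem for the measure of maximal entropy of an arbitrary rational map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact asymptotics of the quantization error of order $r>0$ for the measure of maximal entropy of a rational map of degree at least two. Nothing is assumed about the critical orbits. We express the quantization dimension through the geometric pressure and prove that the quantization coefficient always exists and is positive and finite. Moreover, optimal sets equidistribute with respect to a conformal measure. In particular, Zador's theorem holds for harmonic measure on every polynomial Julia set.
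\end{abstract}

\maketitle

\section{Introduction}

The quantization problem asks how well a probability measure can be approximated by measures with at most $n$ atoms; see \cite{GL00} for the general theory. For absolutely continuous measures, Zador's theorem gives the exact asymptotics of the error. For singular measures of dynamical origin, results of this precision have relied on self-similarity and separation. In this paper we prove the full analogue of Zador's theorem for a canonical family of measures that in general have neither uniform contraction nor a finite Markov structure.

\subsection{The quantization dimension and the quantization coefficient}

Let $\nu$ be a finite, compactly supported Borel measure on a Euclidean space or a Riemannian manifold, and let $r>0$. Its $n$th quantization error of order $r$ is
\[
e_{n,r}(\nu):=\inf_{1\le\card\alpha\le n}\Big(\int\dist(x,\alpha)^r\,d\nu(x)\Big)^{1/r}.
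\]
A set attaining the infimum is called $n$-optimal. The quantization dimension is $D_r(\nu):=\lim_n\log n/(-\log e_{n,r}(\nu))$. For $s=D_r(\nu)$, the upper and lower limits of $n^{r/s}e_{n,r}(\nu)^r$ are the upper and lower quantization coefficients. If they agree, we say that the quantization coefficient exists.

\begin{thmZ}[Zador; see \cite{Za82,BW82,GL00,LP23}]
There are constants $Q_{r,k}\in(0,\infty)$ such that, for every compactly supported measure $\nu=h\,dx$ on $\R^k$,
\[
\lim_{n\to\infty}n^{r/k}e_{n,r}(\nu)^r=Q_{r,k}\Big(\int h^{k/(k+r)}dx\Big)^{(k+r)/k}.
\]
\end{thmZ}

For a singular measure there are three questions of increasing difficulty (cf.\ \cite{KZ15}). What is the dimension? Are the coefficients positive and finite? Do they agree, and where do the optimal sets lie?

The upper quantization dimension of any compactly supported measure is determined by its $L^q$-spectrum \cite{KNZ}, and for conformal iterated function systems it is given by a pressure equation \cite{LM02}. The second question was answered by Graf and Luschgy \cite{GL01} for self-similar measures with the open set condition. Kesseb\"ohmer and Zhu \cite{KZ14} answered it for Markov-type measures on graph directed fractals with transition probabilities $p_{ij}$ and ratios $c_{ij}$. There the dimension $s$ is the number for which the matrix $((p_{ij}c_{ij}^r)^{s/(s+r)})$ has spectral radius one, and the coefficients are infinite exactly when one dominant component of the graph leads to another. The third question has a positive answer for separated self-similar measures with non-arithmetic data \cite{Po04,GL05}, and a negative one for the Cantor distribution \cite{GL97}.

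\subsection{Rational maps and their measures of maximal entropy}

Let $f$ be a rational map of degree $d\ge2$, with Julia set $J$. Distances and the norms $|f'|$ refer to a fixed smooth conformal metric on $\widehat\C$. One may take the spherical metric. If $J\subset\C$, one may take a metric that is Euclidean on a large disc; for large $n$ this gives the Euclidean quantization errors.

The measure of maximal entropy $\mu$ of $f$ \cite{Ly83,FLM83} is an invariant probability measure with support $J$ and without atoms. It satisfies $\mu(f(E))=d\,\mu(E)$ whenever $f$ is injective on the Borel set $E$. For a polynomial it is harmonic measure with pole at infinity \cite{Br65}.

A compact set $X\subset J$ with $f(X)\subset X$ is \emph{hyperbolic} if $|(f^k)'|\ge2$ on $X$ for some $k$. The \emph{geometric pressure} $P(t)$ is the supremum, over all hyperbolic sets $X$, of the topological pressure of $-t\log|f'|$ for $f|_X$. We use the following two results.

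\begin{thmA}[Przytycki, Rivera-Letelier and Smirnov \cite{PRS}]
For $t>0$, $P(t)$ is the supremum of $h_\nu(f)-t\int\log|f'|\,d\nu$ over the invariant probability measures $\nu$ on $J$. There is a probability measure $m_0$ on $J$ with $m_0(f(E))=e^{P(t)}\int_E|f'|^t\,dm_0$ whenever $f$ is injective on $E$.
\end{thmA}

The map $f$ is \emph{exceptional} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to plus or minus a Chebyshev polynomial.

\begin{thmB}[Ji, Xie and Zhang \cite{JXZ}]
If $f$ is not exceptional, then the finite Lyapunov exponents of its periodic points span an infinite-dimensional vector space over $\mathbb Q$.
\end{thmB}

\subsection{Statement of main results}

The function $P$ is continuous and non-increasing, and $P(0+)=\log d$. By Ruelle's inequality, $P(t)<\log d$ for $t>0$. Hence for each $r>0$ there is a unique $q\in(0,1)$ with
\begin{equation}\label{eq:q}
P(rq)=q\log d.\qquad\text{We put}\quad s_r:=\frac{rq}{1-q}.
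\end{equation}
This replaces the spectral radius equation of \cite{KZ14}. We call a probability measure $m$ on $J$ \emph{conformal} if $m(f(E))=d^q\int_E|f'|^{rq}dm$ whenever $f$ is injective on $E$.

\begin{thm}\label{main}
Let $f$ be any rational map of degree at least two, let $\mu$ be its measure of maximal entropy, and let $r>0$. Then $D_r(\mu)=s_r$, and the limit
\[
Q:=\lim_{n\to\infty}n^{r/s_r}e_{n,r}(\mu)^r
\]
exists and lies in $(0,\infty)$. Furthermore, there is a non-atomic conformal measure $m$ with the following properties.
\begin{enumerate}
\item[(i)] For every continuous $h\ge0$ on $J$,
\[
\lim_{n\to\infty}n^{r/s_r}e_{n,r}(h\mu)^r=Q\Big(\int h^{s_r/(s_r+r)}dm\Big)^{(s_r+r)/s_r}.
\]
\item[(ii)] If $\alpha_n$ is $n$-optimal for $\mu$, then $\frac1n\sum_{a\in\alpha_n}\delta_a\to m$ weakly.
\end{enumerate}
\end{thm}

To our knowledge, the existence of the limit is new even for hyperbolic maps, and the positivity and finiteness of the coefficients have not been proved before without conditions on the critical orbits. For polynomials, the link between the pressure and the dimension spectra of harmonic measure is due to Binder, Makarov and Smirnov \cite{BMS}, so \eqref{eq:q} gives the expected exponent. As in Zador's theorem, we obtain no closed formula for $Q$.

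In view of \cite{KZ14}, one might fear that the non-hyperbolic part of $J$ acts as a competing component and changes the order of the error. Lemma \ref{key} rules this out: the orbits that stay there have small entropy, whereas $P(rq)>0$. Its proof develops the counting of inverse branches in \cite{Ly83,FLM83}. The idea of inducing after showing that bad pull-backs are rare is taken from Przytycki and Rivera-Letelier \cite{PR11}, who work under additional hypotheses. Non-arithmeticity, supplied by Theorem B, plays the same role as in the renewal arguments of \cite{La89,Po04,GL05}. We replace the renewal theorem by a maximum principle for the local quantization coefficient.

\section{Notations and preliminary facts}

The data $f,r,q$ are now fixed. The letters $c,C$ denote positive constants, and $a\asymp b$ means $ca\le b\le Ca$. For $A\subset J$, we write $A^\eta$ for its open $\eta$-neighbourhood in $J$.

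For a Borel set $A$, $\lambda>0$ and $T\in\R$, define
\begin{align*}
F(A,\lambda)&:=\min_{\alpha\ne\emptyset}\Big\{\int_A\dist(x,\alpha)^r\,d\mu(x)+\lambda\card\alpha\Big\},\\
\E(A,T)&:=e^{(1-q)T}F(A,e^{-T}).
\end{align*}
Both are monotone and subadditive in $A$. Since $F$ increases and $F/\lambda$ decreases with $\lambda$,
\begin{equation}\label{eq:lip}
\E(A,T')\le e^{|T-T'|}\E(A,T).
\end{equation}
Our main task is to prove that $\E(J,T)$ has a positive finite limit as $T\to\infty$.

\begin{lem}\label{transport}
Let $A$ be a compact subset of an open set $O\ne\widehat\C$. There is an integer $N=N(A,O)$ with the following property. Let $\gamma$ be univalent on $O$. Suppose that $\mu(\gamma E)=p\,\mu(E)$ for all Borel $E\subset O$, and that $p|\gamma'|^r\ge w>0$ on $O$. Then for all finite $\alpha$ and all $\lambda>0$,
\[
\int_{\gamma A}\dist(x,\alpha)^r\,d\mu+\lambda\card(\alpha\cap\gamma O)\ge wF(A,\lambda/w)-N\lambda .
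\]
\end{lem}

\begin{proof}
Choose a finite set $\beta$ with $\dist(x,\beta)\le\dist(x,\partial O)$ for $x\in A$. Put $N=\card\beta$ and $\alpha'=\beta\cup\gamma^{-1}(\alpha\cap\gamma O)$. For $x\in A$, take a shortest path from $\gamma x$ to $\alpha$. If it stays in $\gamma O$, its preimage joins $x$ to $\alpha'$. Otherwise the preimage of an initial part runs from $x$ to $\partial O$. In both cases $w\dist(x,\alpha')^r\le p\dist(\gamma x,\alpha)^r$. Now integrate over $A$.
\end{proof}

We use this in two ways. If finitely many such maps $\gamma_k$ have disjoint images $\gamma_kO_k$, then
\begin{equation}\label{eq:super}
\E(J,T)\ge\sum_kw_k^q\Big(\E(A_k,T+\log w_k)-N(A_k,O_k)\,e^{-q(T+\log w_k)}\Big).
\end{equation}
If instead $\gamma$ is fixed and $p|\gamma'|^r\le w$ near $A$, the lemma applied to $\gamma^{-1}$ gives
\begin{equation}\label{eq:back}
\E(A,T+\log w)\ge w^{-q}\E(\gamma A,T)-o(1)\qquad(T\to\infty).
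\end{equation}

For $x\in J$, let $\rho_\lambda(x)$ be the least $t>0$ with $t^r\mu(\overline B(x,t))\ge\lambda$. The function $\rho_\lambda$ is $1$-Lipschitz and tends to $0$ uniformly as $\lambda\to0$. Part (a) below uses the greedy selection of Mettu and Plaxton \cite{MP03}.

\begin{lem}\label{balls}
{\rm(a)} Let $\eta>0$. For all small $\lambda$ and all non-empty Borel sets $A\subset J$, we have $F(A,\lambda)\le2\cdot4^r\int_{A^\eta}\rho_\lambda^r\,d\mu$.

{\rm(b)} Suppose that $N$ balls $B(x_i,2t_i)$ cover no point more than $M$ times, and that $t_i^r\mu(B(x_i,t_i))\ge\lambda$ for all $i$. Then $F(J,\lambda)\ge\lambda N/M$.
\end{lem}

\begin{proof}
(a) Write $\rho=\rho_\lambda$. Choose $a_k$ to minimize $\rho$ among the points $x\in J$ with $\dist(x,a_i)\ge4\rho(x)$ for all $i<k$, as long as there are such points. The process stops because $\rho\ge\lambda^{1/r}$. The numbers $\rho(a_k)$ are non-decreasing, and the balls $B_k=\overline B(a_k,\rho(a_k))$ are disjoint. For each $x\in J$ there is an $i$ with $\dist(x,a_i)<4\rho(x)$ and $\rho(a_i)\le\rho(x)$.

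If some $x\in B_k\cap J$ had $\rho(x)<\rho(a_k)/2$, this index would satisfy $i<k$ and $\dist(a_i,a_k)<3\rho(a_k)$, which is impossible. Hence $\lambda\le2^r\int_{B_k}\rho^r\,d\mu$. Now let $\alpha$ consist of the $a_k$ within distance $4\max\rho$ of $A$.

(b) For any $\alpha$, each ball $B(x_i,2t_i)$ either meets $\alpha$ or contributes at least $\lambda$ to the integral.
\end{proof}

By a \emph{branch} we mean a holomorphic inverse branch $g$ of some $f^n$, $n\ge0$. We put
\[
w_g:=d^{-n}|g'|^r,\qquad\ell_n(x):=|(f^n)'(x)|^{-1},\qquad w_n(x):=d^{-n}\ell_n(x)^r .
\]
Then $\mu(gE)=d^{-n}\mu(E)$, and $m(gE)=\int_Ew_g^q\,dm$ for every conformal measure $m$. A conformal measure has full support in $J$, since an open set meeting $J$ has a forward image containing $J$. We say that $n$ is \emph{$\rho$-good} for $x$ if a branch of $f^{-n}$ on $B(f^nx,\rho)$ sends $f^nx$ to $x$.

Fix three distinct cycles, and fix $\delta_0$ so small that every ball of radius $2\delta_0$ is a disc meeting at most one of them. The image of a branch on such a ball omits two of the cycles. Koebe's distortion theorem therefore gives, for each $\rho\le2\delta_0$, a constant $K=K(\rho)$ with the following properties. For every branch $g$ on $B(y,\rho)$, we have $|g'(y)|\le K$, the function $\log|g'|$ is $K$-Lipschitz on $B(y,\rho/2)$, and
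\begin{equation}\label{eq:koebe}
B(gz,t|g'(y)|/K)\subset g(B(z,t))\subset B(gz,Kt|g'(y)|)\quad\text{if }B(z,t)\subset B(y,\rho/2).
\end{equation}
For $y\in J$, the image of $g$ has $\mu$-measure at most $d^{-n}$ and contains a ball of radius $c|g'(y)|$ centred in $J$. Thus, for fixed $\rho$, we have $|g'(y)|\to0$ uniformly as $n\to\infty$, and hence also as $w_g(y)\to0$.

\section{Proof of Theorem \ref{main}}

We first construct an induced map, then find the order of the error, and finally prove convergence.

\subsection{An induced map with few long excursions}

Let $0<\delta<\delta_0$. For $x\in J$, let $\tau(x)\in\mathbb N\cup\{\infty\}$ be the least $n\ge1$ such that $n$ is $2\delta$-good for $x$ and the corresponding branch maps $B(f^nx,\delta)$ into $B(x,\delta)$.

\begin{lem}\label{key}
One can choose $\delta$ so that, for all $y\in J$ and $n\ge0$,
\[
\card\{x\in f^{-n}(y):\tau(x)>n\}\le Cd^{qn/4}.
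\]
\end{lem}

\begin{proof}
Let $x$ be such a point. Starting from $n_0=n$, we define $n_0>n_1>\dots>n_p\ge0$ as follows. Stop if $n_i$ is $2\delta$-good for $x$, which includes the case $n_i=0$. Otherwise pull back $B(f^{n_i}x,2\delta)$ along the orbit of $x$, and let $n_{i+1}$ be the first time reached at which the pull-back is not univalent.

The pull-back at time $n_{i+1}+1$ is then a univalent image of the ball, and it contains a critical value. The pull-back at time $n_{i+1}$ contains a critical point. Distinct branches of the same iterate on a given ball have disjoint images, and there are at most $2d-2$ critical values. So, given $f^{n_i}x$ and $n_i-n_{i+1}$, there are at most $2d^2$ possibilities for $f^{n_{i+1}}x$.

Suppose $n_p>0$. Since $\tau(x)>n_p$, the final branch does not map $B(f^{n_p}x,\delta)$ into $B(x,\delta)$. By \eqref{eq:koebe}, its image contains a ball of radius $\delta/K^2$. By disjointness, there are at most $C(\delta)$ possibilities for $x$ once $f^{n_p}x$ and $n_p$ are given.

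It remains to bound $p$. Fix an integer $l$. No critical point in $J$ is periodic, so there is an $\eta>0$ such that:
\begin{itemize}
\item every critical point within $\eta$ of $J$ belongs to $J$;
\item $f^j(B(c,\eta))\cap B(c,\eta)=\emptyset$ for all critical points $c\in J$ and $1\le j\le2dl$.
\end{itemize}
Choose $\delta$ so that all components of $f^{-j}(B(z,2\delta))$, for $j\le l$ and $z\in J$, have diameter less than $\eta$. If $n_i-n_{i+1}\le l$, then $f^{n_{i+1}}x$ lies within $\eta$ of a critical point in $J$. If this happened for $2d-1$ consecutive values of $i$, one critical point would occur twice, contrary to the choice of $\eta$. Hence $p\le L:=2d(n/l+1)$.

For any $u\in(0,1)$, the cardinality in question is therefore at most
\[
C(\delta)\sum_{p\le L}\binom np(2d^2)^p\le C(\delta)\,(2d^2/u)^L(1+u)^n.
\]
Take first $u$ small and then $l$ large.
\end{proof}

We fix this $\delta$ and define $\T x:=f^{\tau(x)}x$ when $\tau(x)<\infty$. The \emph{return times} of $x$ are $0$, $\tau(x)$, $\tau(x)+\tau(\T x),\dots$. By induction, each of them is $\delta$-good for $x$. In particular $w_n(x)\le Cd^{-n}$ at return times. Lemma \ref{key} gives
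\begin{gather}
\mu(\tau>n)\le Cd^{-(1-q/4)n},\label{eq:mutail}\\
\sup_{y\in J}\sum_{\T x=y}w_{\tau(x)}(x)^u<\infty\qquad\text{for }u>q/4.\label{eq:Lfinite}
\end{gather}
By \eqref{eq:mutail} and invariance, $\mu$-almost every point has infinitely many return times.

\subsection{The order of the quantization error}

Fix a conformal measure $m_0$, which exists by Theorem A and \eqref{eq:q}. Choose a finite $\delta/20$-dense set of points $z_a\in J$. Choose balls $D_a$ centred at the $z_a$, with radii in $(\delta/10,\delta/8)$ and $m_0(\partial D_a)=0$.

A \emph{tile} is a set $W=g(D_a)$, where $g$ is a branch of some $f^{-n}$ on $B(z_a,\delta/2)$. Its level is $n$, its size is $\ell(W):=|g'(z_a)|$, and its weight is $w(W):=w_g(z_a)$. Let $\W_k$ be the family of tiles with $e^{-k-1}<w(W)\le e^{-k}$.

For fixed $z\in J$, the pairs $(x,n)$ with $f^nx=z$ and $n$ a return time of $x$ determine distinct tiles $W\ni x$, and $w(W)\asymp w_n(x)$.

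\begin{lem}\label{tiles}
Consider tiles whose weights lie in an interval $[\lambda,e^R\lambda]$. Any two of them that intersect have size ratio at most $C(R)$, and no point lies in more than $C(R)$ of them. For every conformal measure $m$ we have $m(W)\asymp w(W)^q$. In particular, $\sum_{W\in\W_k}w(W)^q\le C$ for all $k$.
\end{lem}

\begin{proof}
Let $W=g(D_a)$ and $W'$ intersect and have levels $n$ and $n'$. If $\ell(W')/\ell(W)$ is sufficiently small, then $W'\subset g(B(z_a,\delta/4))$ by \eqref{eq:koebe}. This gives $cd^{-n'}\le\mu(W')\le d^{-n}$, so
\[
e^{-R}\le w(W')/w(W)\le C\big(\ell(W')/\ell(W)\big)^r.
\]
By symmetry, the size ratio is bounded in terms of $R$, and hence so is $|n-n'|$. Tiles of equal level over the same $D_a$ are disjoint, which bounds the multiplicity. The remaining assertions follow from bounded distortion and $m(D_a)>0$.
\end{proof}

\begin{lem}\label{upper}
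For Borel sets $A\subset J$ and small $\lambda$,
\[
\int_A\rho_\lambda^r\,d\mu\le C\lambda\sup_{z\in J}\sum_{(x,n)}\big(w_n(x)/\lambda\big)^{q/2}.
\]
The sum runs over the pairs with $x\in A$, $n$ a return time of $x$, $f^nx=z$ and $w_n(x)\ge\lambda$.
\end{lem}

\begin{proof}
At a return time $n$, \eqref{eq:koebe} gives $\mu(B(x,C\ell_n(x)))\ge cd^{-n}$. Hence
\[
\rho_\lambda(x)^r\le Cd^n\max\{w_n(x),\lambda\}.
\]
For $\mu$-almost every $x$ there is a last return time $n$ with $w_n(x)\ge\lambda$. Apply this inequality at $n$ and at the next return time $n+\tau(f^nx)$, and take a weighted geometric mean. We obtain
\[
\rho_\lambda(x)^r\le C\lambda\,d^n\big(w_n(x)/\lambda\big)^{q/2}d^{(1-q/2)\tau(f^nx)}.
\]
Integrate, using $\int d^n\varphi\,d\mu=\int\sum_{f^nx=z}\varphi(x)\,d\mu(z)$ for each $n$. The lemma follows, because $\int d^{(1-q/2)\tau}d\mu<\infty$ by \eqref{eq:mutail}.
\end{proof}

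\begin{lem}\label{divergence}
We have $\limsup_{k\to\infty}\sum_{W\in\W_k}w(W)^q>0$.
\end{lem}

\begin{proof}
For $u>q/4$, define an operator on the bounded functions on $J$ by
\[
\mathcal L_u\varphi(y):=\sum_{\T x=y}w_{\tau(x)}(x)^u\varphi(x).
\]
It is bounded by \eqref{eq:Lfinite}. Its spectral radius $\sigma(u)=\lim_p\|\mathcal L_u^p1\|_\infty^{1/p}$ is log-convex in $u$, by H\"older's inequality.

We claim that $\sigma(u)\ge1$ for $q/2<u<q$. Otherwise $\sum_p\mathcal L_u^p1$ is bounded, and Lemmas \ref{balls}(a) and \ref{upper} give $F(J,\lambda)\le C\lambda^{1-u}$ for small $\lambda$. Take $v\in(u,q)$. Since $P(rv)>v\log d$, there are a hyperbolic set $X$ and an $\eps>0$ such that, for infinitely many $n$, some $(n,\eps)$-separated set $X_n\subset X$ satisfies
\[
\sum_{x\in X_n}w_n(x)^v\ge1.
\]
By hyperbolicity and \eqref{eq:koebe}, for a suitable $c$ the balls $B(x,2c\ell_n(x))$, $x\in X_n$, are disjoint, and $\mu(B(x,c\ell_n(x)))\ge c'd^{-n}$. By Lemma \ref{balls}(b), at most $C\lambda^{-u}$ points of $X_n$ have $w_n(x)\ge\lambda$. Therefore $\sum_{X_n}w_n^v\le C(\max_{X_n}w_n)^{v-u}\to0$, a contradiction.

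By convexity, $\log\sigma$ is locally Lipschitz. Thus $\sigma(u)\ge1-C(u-q)$ for $u$ slightly larger than $q$. For such $u$, the function $\varphi=\sum_{p\ge0}\mathcal L_u^p1$ satisfies
\[
1\le\varphi\le M:=C\sum_Ww(W)^u,
\]
and $M$ is finite by Lemma \ref{tiles}. Since $\mathcal L_u\varphi=\varphi-1\le(1-1/M)\varphi$, we get $\sigma(u)\le1-1/M$. Hence $\sum_Ww(W)^u\ge c/(u-q)$. If the sums in the statement tended to zero, this series would be $o(1/(u-q))$ as $u\downarrow q$.
\end{proof}

\begin{prop}\label{order}
There is a non-atomic conformal measure $m\ll m_0$ for which almost every point has infinitely many return times. The least $\kappa\in[0,\infty]$ such that
\begin{equation}\label{eq:kappa}
\limsup_{T\to\infty}\E(A,T)\le\kappa\,m(A)\qquad\text{for all closed }A\subset J
\end{equation}
exists and satisfies $0<\kappa<\infty$.
\end{prop}

\begin{proof}
Let $J_c$ be the set of points of $J$ that have infinitely many $\rho$-good times for some $\rho>0$. By Lemmas \ref{tiles} and \ref{divergence}, $m_0(\bigcup\W_k)\ge c$ for infinitely many $k$. So the points lying in infinitely many tiles form a set of positive $m_0$-measure, and this set is contained in $J_c$.

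Clearly $f(J_c)\subset J_c$. Since univalent pull-backs shrink, every non-critical preimage of a point of $J_c$ lies in $J_c$. Critical values are $m_0$-null. Hence $m:=m_0|_{J_c}/m_0(J_c)$ is conformal. It has no atoms, because $m(\{x\})\le w_n(x)^q\to0$ along the $\rho$-good times of $x$.

For fixed $\rho$, Lemma \ref{key} and conformality give
\[
m\{x:\tau(x)>n\text{ and $n$ is $\rho$-good for }x\}\le C(\rho)\,d^{qn/4}d^{-qn}.
\]
By the Borel--Cantelli lemma, $m(\tau=\infty)=0$. Branches preserve null sets, so $m$-almost every point has infinitely many return times.

Let $A$ be closed and $\eta>0$. For large $k$, the tiles of $\W_k$ that meet $A^\eta$ have their trace on $J$ inside $A^{2\eta}$. By Lemma \ref{tiles}, there are at most $Ce^{kq}m(A^{2\eta})$ of them. Lemmas \ref{balls}(a) and \ref{upper} now give
\[
F(A,\lambda)\le C\lambda^{1-q}m(A^{2\eta})+O_\eta(\lambda^{1-q/2}).
\]
Letting $\lambda\to0$ and then $\eta\to0$ shows that $\kappa$ exists and is finite.

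Finally, each tile $W$ contains a ball $B(x,2t)$ with $t^r\mu(B(x,t))\ge cw(W)$. So Lemmas \ref{balls}(b), \ref{tiles} and \ref{divergence} give $\limsup_T\E(J,T)>0$. Hence $\kappa>0$.
\end{proof}

\subsection{The existence of the quantization coefficient}

We keep $m$ and $\kappa$ from Proposition \ref{order}. We show that $\E(J,\cdot)$ is close to $\kappa$ on some long intervals, and then that this persists at all later times.

\begin{lem}\label{cover}
For every $\eps>0$ there is an $R$ such that, for all large $S$, the tiles with weights in $[e^{-S-R},e^{-S}]$ cover a set of $m$-measure at least $1-\eps$.
\end{lem}

\begin{proof}
Let $S,R>0$. Let $E$ be the set of points that have infinitely many return times, but none with $w_n(x)\in[e^{-S-R},e^{-S})$. It suffices to show $m(E)\le Ce^{-qR/4}$, since passing to tiles changes the weights only by bounded factors.

For $x\in E$, let $n$ be the last return time with $w_n(x)\ge e^{-S}$. Put $z=f^nx$ and $v(z)=w_{\tau(z)}(z)$. Then $e^{-S}\le w_n(x)<e^{-S-R}/v(z)$, and so $v(z)<e^{-R}$. For given $z$, Lemma \ref{tiles} bounds the sum of $w_n(x)^q$ over these pairs $(x,n)$ by $C(1+|\log v(z)|)$. Conformality and \eqref{eq:Lfinite} with $u=q/2$ yield
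\[
m(E)\le C\int\sum_{\T z=y,\ v(z)<e^{-R}}v(z)^q\big(1+|\log v(z)|\big)\,dm(y)\le Ce^{-qR/4}.\qedhere
\]
\end{proof}

\begin{lem}\label{dense}
Assume that $f$ is not exceptional. Let $U$ be an open set meeting $J$, let $\eta>0$, and let $y\in J$ lie on no forward critical orbit. There are a ball $B\ni y$ and a number $S_0$ such that, for each $S\ge S_0$, some branch $g:B\to U$ satisfies $|\log w_g+S|\le\eta$ on $B$.
\end{lem}

\begin{proof}
For a repelling point $p$ of period $n$ and Lyapunov exponent $\chi$, put
\[
a(p):=-\log w_n(p)=n(\log d+r\chi)>0.
\]
Only finitely many cycles are non-repelling or meet a critical orbit. If the numbers $a(p)$ of all other cycles were commensurable, the exponents would span a finite-dimensional space over $\mathbb Q$. So by Theorem B, two of these cycles contain points $p_1,p_2$ with $a(p_1)/a(p_2)\notin\mathbb Q$.

Let $g_i$ be the contracting branch fixing $p_i$, defined on a small disc $V_i$. Then $\log w_{g_i^k}+ka(p_i)$ converges uniformly on $V_i$ as $k\to\infty$. The backward orbits of $y,p_1,p_2$ are dense in $J$ and contain no critical points. Thus there are branches $h_0,h_1,h_2$ with $h_0(y)\in V_1$, $h_1(p_1)\in V_2$ and $h_2(p_2)\in U$.

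For large $k_1,k_2$, the branch $g=h_2\circ g_2^{k_2}\circ h_1\circ g_1^{k_1}\circ h_0$ maps a fixed ball about $y$ into $U$. On this ball, $\log w_g+k_1a(p_1)+k_2a(p_2)$ converges uniformly to a continuous function as $\min\{k_1,k_2\}\to\infty$. For every $k_0$, the numbers $k_1a(p_1)+k_2a(p_2)$ with $k_1,k_2\ge k_0$ are $\eta/3$-dense in a half-line. It remains to shrink the ball.
\end{proof}

\begin{prop}\label{window}
There is a sequence $T_j\to\infty$ such that $\E(J,T_j+T)\to\kappa$, locally uniformly in $T\in\R$.
\end{prop}

\begin{proof}
Fix $R>0$ and a small $\eta>0$. By \eqref{eq:kappa}, it suffices to find intervals of length $R$, arbitrarily far to the right, on which $\E(J,\cdot)\ge\kappa-O(\eta)$, with an implied constant independent of $R$.

\emph{Step 1: a nearly extremal pull-back.} Cover $J$ by finitely many small open balls $U_b$, centred in $J$ and with $m(\partial U_b)=0$. Let $n$ be a return time of $x$, with branch $G$, and let $f^nx\in U_b$. By the distortion estimates, we can choose $c_0$ and then the $U_b$ so that $\log w_G$ always oscillates by at most $\eta$ on $U_b$, and
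\[
G(U_b)\subset B(x,c_0\ell_n(x)),\qquad B(x,5c_0\ell_n(x))\subset G(B(f^nx,\delta/2)).
\]
In particular, $m(G(U_b))\ge c_1m(B(x,5c_0\ell_n(x)))$ for some $c_1=c_1(\eta)>0$.

Let $\eps>0$. By the minimality of $\kappa$, there are a closed set $A$ with $m(A)>0$ and times $t_j\to\infty$ such that $\E(A,t_j)\ge(\kappa-\eps)m(A)$. Take an open set $O\supset A$ with $m(O)\le(1+\eps)m(A)$. Almost every $x\in A$ is the centre of arbitrarily small balls $B(x,c_0\ell_n(x))$ as above. The $5r$-covering lemma therefore gives finitely many disjoint sets $Y_k=G_k(U_{b_k})\subset O$ with $\sum_km(Y_k)\ge c_1m(A)/2$.

Apply \eqref{eq:kappa} to the closed set $A\setminus\bigcup_kY_k$. By subadditivity,
\begin{align*}
\liminf_j\sum_k\E(Y_k,t_j)&\ge(\kappa-\eps)m(A)-\kappa\Big(m(O)-\sum_km(Y_k)\Big)\\
&\ge(\kappa-C_1\eps)\sum_km(Y_k),
\end{align*}
where $C_1=2(1+\kappa)/c_1$. After passing to a subsequence, one of these sets, say $Y=G(U_b)$, satisfies $\liminf_j\E(Y,t_j)\ge(\kappa-C_1\eps)m(Y)$. Put $v=\sup_{U_b}w_G$, so that $m(\overline Y)=m(Y)\le v^q$. For an open set $Y'\subset Y$, subadditivity and \eqref{eq:kappa} for $\overline Y\setminus Y'$ give
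\begin{equation}\label{eq:extremal}
\liminf_j\E(Y',t_j)\ge\kappa\,m(Y')-C_1\eps v^q.
\end{equation}
Here $G$, $b$ and $(t_j)$ depend on $\eps$, but $C_1$ and the finite family $(U_b)$ do not.

\emph{Step 2: non-exceptional maps.} The following choices are made before $\eps$. Apply Lemma \ref{dense} to every $U_b$ at $m$-almost every $y$, and use the Vitali covering theorem. We obtain finitely many balls $B_i$ with disjoint closures and $\sum_im(B_i)\ge1-\eta$, together with a number $S_0>0$, with the following property. For all $i$, $b$ and $S\ge S_0$, some branch $g$ maps a neighbourhood of $\overline B_i$ into $U_b$ and satisfies $|\log w_g+S|\le\eta$ there.

Take $G$, $b$, $v$ and $(t_j)$ from Step 1. Let $S\in[S_0,S_0+R]$, and put $\gamma=G\circ g$ and $w=ve^{\eta-S}$. Then $e^{-3\eta}w\le w_\gamma\le w$ near $\overline B_i$. By \eqref{eq:back} and \eqref{eq:extremal} with $Y'=\gamma B_i$,
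\begin{equation}\label{eq:ball}
\liminf_j\E(\overline B_i,t_j+\log w)\ge\kappa e^{-3\eta}m(B_i)-C_1\eps e^{S_0+R}.
\end{equation}
The number $w$ does not depend on $i$. Choose $\eps$ so small that the error terms add up to at most $\eta$, and apply \eqref{eq:super} with identity maps. This gives
\[
\liminf_j\E(J,t_j+\log v+\eta-S)\ge\kappa-O(\eta)\qquad\text{for all }S\in[S_0,S_0+R].
\]
By \eqref{eq:lip}, the bound is uniform in $S$, as required.

\emph{Step 3: exceptional maps.} Here $\mu$ is the image of Haar measure on a torus or a circle under the map that semiconjugates an affine map to $f$ (see \cite{Mi06}). So, away from finitely many points, $J$ has conformal charts in which $\mu$ is Lebesgue measure on $\C$ or on $\R$.

Choose the balls $B_i$ inside such charts, each with one branch $g$ into every $U_b$. Take them so small that $\log w_g$, and $r$ times the logarithm of the norm of the derivative of the chart, oscillate by at most $\eta$. The argument for \eqref{eq:ball}, followed by $\eps\to0$, gives
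\[
\limsup_T\E(\overline B_i,T)\ge\kappa e^{-3\eta}m(B_i).
\]
We may assume that each $m(B_i)$ is positive. The proof of Lemma \ref{transport} also applies to the charts and their inverses. By Zador's theorem there are thus $b_i>0$ and $q_0$ such that $F(\overline B_i,\lambda)=e^{O(\eta)}b_i\lambda^{1-q_0}$ for all small $\lambda$. The upper limit above is positive and finite, so $q_0=q$. Hence the lower limit is at least $\kappa e^{-O(\eta)}m(B_i)$, and \eqref{eq:super} yields $\liminf_T\E(J,T)\ge\kappa-O(\eta)$.
\end{proof}

\begin{prop}\label{limit}
We have $\E(J,T)\to\kappa$ as $T\to\infty$. Moreover, $\liminf_T\E(O,T)\ge\kappa\,m(O)$ for every open set $O$.
\end{prop}

\begin{proof}
Since $\E(O,T)\ge\E(J,T)-\E(J\setminus O,T)$, the second assertion follows from the first and \eqref{eq:kappa}. For the same reason, Proposition \ref{window} gives
\begin{equation}\label{eq:open}
\liminf_j\inf_{|T|\le R'}\E(O,T_j+T)\ge\kappa\,m(O)\qquad\text{for all open }O\text{ and }R'>0.
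\end{equation}

Fix $\eps>0$ and take $R$ from Lemma \ref{cover}. For large $S$, let $\mathcal F$ be the family of tiles with weights in $[e^{-S-R},e^{-S}]$, ordered in any way. By Lemma \ref{tiles}, $\sum_{W\in\mathcal F}w(W)^q\le C(R)$.

For a small $\rho>0$, choose finitely many disjoint open balls $B_i$ of radius at most $\rho$, with $m(B_i)>0$ and $\sum_im(B_i)\ge1-\rho$. Call $g(B_i)$ a \emph{piece} if $g(D_a)\in\mathcal F$, $B_i\subset D_a$, and $g(B_i)$ meets no earlier tile of $\mathcal F$. The pieces are pairwise disjoint.

We claim that the pieces have total measure at least $1-2\eps$ if $\rho$ is small enough, independently of $S$. Let $x$ lie in a tile of $\mathcal F$ but in no piece, and let $W=g(D_a)$ be the first tile containing it. There are two possibilities.
\begin{itemize}
\item The point $g^{-1}x$ lies in none of the balls $B_i\subset D_a$. Then it lies outside $\bigcup_iB_i$ or within $2\rho$ of $\partial D_a$.
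\item The set $g(B_i)$ containing $x$ meets an earlier tile $W'=\tilde g(D_{a'})$, and $x\notin W'$. By Lemma \ref{tiles} and \eqref{eq:koebe}, $x$ is then the image under $\tilde g$ of a point within $C(R)\rho$ of $\partial D_{a'}$.
\end{itemize}
The set of all such $x$ has measure at most
\[
C\sum_{W\in\mathcal F}w(W)^q\Big(\rho+\max_am\{y:\dist(y,\partial D_a)\le C(R)\rho\}\Big).
\]
This tends to zero with $\rho$, because $m(\partial D_a)=0$. The claim follows.

Fix such a $\rho$, small enough also that $\log w_g$ oscillates by at most $\eps$ on $B_i$ for every piece $g(B_i)$. Put $w=\inf_{B_i}w_g$. Then $m(gB_i)\le e^\eps w^qm(B_i)$, and $|\log w+S|\le R'$ with $R'$ independent of $S$.

Choose closed balls $A_i\subset B_i$ whose interiors have measure at least $(1-\eps)m(B_i)$. By \eqref{eq:open}, we can fix one term $T_*$ of the sequence $(T_j)$ such that
\[
\E(A_i,T')-N(A_i,B_i)e^{-qT'}\ge(1-2\eps)\kappa\,m(B_i)\qquad\text{for all }i\text{ and }|T'-T_*|\le R'.
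\]
Now let $T$ be any sufficiently large number and put $S=T-T_*$. Every piece satisfies $|T+\log w-T_*|\le R'$. Hence \eqref{eq:super} gives
\[
\E(J,T)\ge(1-2\eps)\kappa\sum_{\text{pieces}}w^qm(B_i)\ge(1-2\eps)^2e^{-\eps}\kappa .
\]
Thus $\liminf_T\E(J,T)\ge\kappa$. The opposite inequality is \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h\ge0$ be continuous and not identically zero on $J$. Put $F_h(\lambda):=\min_n(e_{n,r}(h\mu)^r+\lambda n)$. If $h$ is replaced by a constant $u>0$ on a set $A$, the corresponding minimum over $A$ is $uF(A,\lambda/u)$.

Partition the sphere into finitely many small sets with $m$-null boundaries. Subadditivity and \eqref{eq:kappa} bound $F_h$ from above by an upper Riemann sum. Lemma \ref{transport}, applied with the identity map to large compact subsets of their interiors, and Proposition \ref{limit} bound it from below by a lower Riemann sum. Refining the partition, we obtain
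\[
F_h(\lambda)\sim b\lambda^{1-q}\quad(\lambda\to0),\qquad\text{where }b=\kappa\int h^q\,dm>0.
\]
A minimizer $n(\lambda)$ is a supergradient of the concave function $F_h$. Hence $n(\lambda)\sim(1-q)b\lambda^{-q}$ and $e_{n(\lambda),r}(h\mu)^r\sim qb\lambda^{1-q}$. Since the errors decrease with $n$ and $(1-q)/q=r/s_r$, it follows that
\[
n^{r/s_r}e_{n,r}(h\mu)^r\to Q\Big(\int h^q\,dm\Big)^{1/q},\qquad Q:=q(1-q)^{(1-q)/q}\kappa^{1/q}.
\]
As $q=s_r/(s_r+r)$, this proves (i). The case $h=1$ gives the first assertion of the theorem.

For (ii), let $O_1$ be an open set with $m(\partial O_1)=0$, and put $O_2=\widehat\C\setminus\overline{O_1}$. Pass to a subsequence along which $\card(\alpha_n\cap O_i)/n\to\pi_i$; then $\pi_1+\pi_2\le1$. Given $u_1,u_2>0$, apply Lemma \ref{transport} with the identity map, $\lambda=u_in^{-1/q}$ and large compact subsets of $O_i$. Proposition \ref{limit} gives
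\[
Q\ge\sum_{i=1}^2\big(\kappa\,m(O_i)u_i^{1-q}-u_i\pi_i\big).
\]
Maximizing over $u_1$ and $u_2$ yields $\sum_im(O_i)^{1/q}\pi_i^{1-1/q}\le1$, where terms with $m(O_i)=0$ are omitted. By the equality case of H\"older's inequality, $\pi_i=m(O_i)$. This proves weak convergence.
\end{proof}

We close with two examples.

\begin{example}
Let $\mu_c$ be harmonic measure on the Julia set of $z^2+c$. Theorem \ref{main} gives $e_{n,r}(\mu_c)^r\sim Qn^{-r/s_r}$ for every $c\in\C$ and every $r>0$. This includes parameters with a parabolic, Siegel or Cremer point, and infinitely renormalizable parameters.

For $c<-2$, the Julia set is a Cantor subset of $\R$, and $\mu_c$ gives mass $2^{-n}$ to each cylinder of order $n$. It is thus a nonlinear counterpart of the Markov-type measures of \cite{KZ14}. Its quantization coefficient exists, whereas that of the classical Cantor distribution, which has the same cylinder masses, does not \cite{GL97}.
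\end{example}

\begin{example}
The first zero $t_0\le2$ of $P$ is the hyperbolic dimension of $J$ \cite{PRS}. By \eqref{eq:q} we have $rq<t_0$. So $q\to0$ and $rq\to t_0$ as $r\to\infty$, and therefore
\[
\lim_{r\to\infty}D_r(\mu)=t_0.
\]
The quantization dimension of order $\infty$, on the other hand, is the box dimension of $J$ \cite{GL00}. Avila and Lyubich \cite{AL22} constructed quadratic polynomials whose Julia sets have positive area and hyperbolic dimension less than $2$. For their harmonic measures, $\lim_{r\to\infty}D_r(\mu)<D_\infty(\mu)=2$, although the quantization coefficient exists for every finite $r$.
\end{example}

\end{document}
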